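\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{asm}{Assumption}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\D{\mathbb{D}}
\def\real{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title{Regularization by noise for random drifts\\ without spatial regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

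\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
\noindent
We extend the It\^o-Wentzell-Tanaka trick of Duboscq and R\'eveillac to adapted coefficients which are not Malliavin differentiable, and we study when it regularizes. Suppose that the coefficients are Lipschitz under shifts $h$ of the Brownian path, measured by $\|\dot h\|_{L^\varrho}$, and only measurable in space. For $\varrho<2$ we obtain strong well-posedness and the gain of one full derivative in the whole Krylov-R\"ockner range. For bounded drifts, strong well-posedness persists at $\varrho=2$, which is the case of a Malliavin derivative bounded in the Cameron-Martin norm. In dimension at least two it fails for every $\varrho>2$.
\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion and consider
\begin{equation}\label{eq:SDE}
X^x_t=x+\int_0^t b(s,W,X^x_s)\,ds+W_t,\qquad I^x_t=\int_0^t f(s,W,X^x_s)\,ds .
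\end{equation}
When $b$ and $f$ do not depend on $W$, the \textit{It\^o-Tanaka trick} expresses $I^x_T$ through the solution of a backward parabolic equation, and shows that it has one more derivative in $x$ than $f$. This mechanism underlies the strong well-posedness of \eqref{eq:SDE} for bounded drifts \cite{Zv,Ve} and for drifts in $L^q([0,T];L^p(\real^d))$ with $d/p+2/q<1$ \cite{KR}. In both cases the solution is Sobolev differentiable in $x$ \cite{MNP,FF}.

Flandoli, Gubinelli and Priola \cite{FGP} asked what survives when the coefficients depend on the noise. Some restriction is needed, since the drift $\beta(x-W_t)$ turns \eqref{eq:SDE} into the ODE $\dot y=\beta(y)$. Duboscq and R\'eveillac \cite[Theorem 4.1]{DR} obtained, with other sign conventions, the \textit{It\^o-Wentzell-Tanaka trick}
\begin{equation}\label{eq:IWT}
I^x_T=F(0,x)+\int_0^T(\nabla F+Z)(t,X^x_t)\cdot dW_t+\int_0^T\dv Z(t,X^x_t)\,dt,
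\end{equation}
where $(F,Z)$ is the adapted solution of the backward stochastic PDE (BSPDE)
\begin{equation}\label{eq:BSPDE}
F(t)=\int_t^T\Big(\frac12\Delta F+b\cdot\nabla F+f\Big)(r)\,dr-\int_t^TZ(r)\cdot dW_r .
\end{equation}
They require $b$ and $f$ to be Malliavin differentiable, with derivatives of the product form $D_\theta f(t,x)=f'(t,x)m_f(\theta,t)$ and further conditions on $m_f$ \cite[Assumption 3.4]{DR}. They postpone the question of strong uniqueness.

We improve on this result as follows.
\begin{itemize}
\item Formula \eqref{eq:IWT} holds without any Malliavin differentiability, if its last term is read as a limit and the coefficients are evaluated at Lebesgue points (Theorem \ref{thm:formula}).
\item Our main result is Theorem \ref{thm:main}. Assume that $g=b$ and $g=f$ satisfy
\[
|g(t,w,x)|\le\kappa(t,x),\qquad |g(t,w+h,x)-g(t,w,x)|\le\kappa(t,x)\|\dot h\|_{L^\varrho(0,t)} .
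\]
If $\varrho<2$ and $\kappa\in L^q([0,T];L^p(\real^d))$ with $p,q>2$ and $d/p+2/q<1$, then \eqref{eq:SDE} has a unique strong solution for every $x$, and $x\mapsto(X^x_t,I^x_t)$ is in $W^{1,\ell}_{loc}$ for all $\ell<\infty$. If $\varrho=2$ and $\kappa$ is constant, we still have strong well-posedness, with a H\"older estimate in $x$.
\item The exponent $\varrho=2$ is the exact threshold for bounded drifts in dimension $d\ge2$ (Theorem \ref{thm:counter}).
\item For $b=0$, one full derivative is gained for every adapted $f$ in the space $\D^{1,0,p}_q$ of \cite{DR}, with no condition on the form of $Df$ (Proposition \ref{prop:Dspace}).
\end{itemize}

The closest earlier result is due to Zhao \cite{Zh}. He proves strong well-posedness when $b$ and $D_\theta b$ are both H\"older continuous in $x$, with bounds uniform in $\theta$ and continuity in $(\theta,t)$. Coutin, Duboscq and R\'eveillac \cite{CDR} treat fractional noise. In the Brownian case their formula gains fewer than $1-2/p$ derivatives, and their well-posedness theorem needs a H\"older continuous drift whose Malliavin derivative has a product form. In dimension one, Menoukeu-Pamen and Tangpi \cite{MT} consider a deterministic measurable drift plus a random $\cC^1$ drift, and Holden, Karlsen and Pang \cite{HKP} assume a one-sided bound on the gradient. To our knowledge, Theorem \ref{thm:main} is the first version of the theorems of Veretennikov and of Krylov and R\"ockner, in arbitrary dimension, in which the discontinuous or unbounded part of the drift depends on the driving noise.

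Our results have two limitations. They do not contain the theorem of \cite{Zh}, which allows multiplicative noise and asks only for moments of $Db$, whereas our bound $\kappa$ is deterministic. Also, we leave open strong uniqueness when $\varrho=2$ and $\kappa$ is unbounded.

The proofs in \cite{DR,Zh} rest on two spatial derivatives of $Z$. We estimate instead the linearized equation, by freezing the randomness of the coefficients on dyadic time scales. The frozen parts are handled by time reversal \cite{FPS}, which Shaposhnikov \cite{Sh} used to prove Davie's estimate \cite{Da}. The remainders are handled by a variant of Bismut's integration by parts \cite{Bi,EL}. The dyadic martingale decomposition is modelled on L\^e's stochastic sewing lemma \cite{Le1}, and the use of a John-Nirenberg inequality to raise moments follows \cite{Le2}.

Section \ref{sec:not} fixes the notation and collects three tools. Section \ref{sec:eq} studies the SDE, its linearization and the BSPDE. The main results, the examples and the counterexamples are in Section \ref{sec:main}.

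\section{Notations and preliminaries}\label{sec:not}

\subsection{Main notations}

We fix $T>0$, $d\ge1$, $p\in(2,\infty]$ and $q\in(2,\infty)$ such that
\[
\alpha:=\frac14\Big(1-\frac dp-\frac2q\Big)>0 .
\]
We write $P_t=e^{t\Delta/2}$ for the heat semigroup, $\mathfrak p_t$ for its kernel, $\|\cdot\|_a$ for the norm of $L^a(\P)$, $\E_s=\E[\,\cdot\,|\cF_s]$, and $\cE$ for the stochastic exponential. Matrices carry the operator norm.

Let $\kappa:[0,T]\times\real^d\to[0,\infty)$ be Borel, with $\bar\kappa(t):=\|\kappa(t,\cdot)\|_{L^p}$ in $L^q(0,T)$. Discarding a null set of times, we take $\bar\kappa$ finite everywhere. Unless otherwise indicated, constants $C,c$ depend only on $d,p,q,T$, on an upper bound for $\|\bar\kappa\|_{L^q}$ and on the exponents involved. They never depend on the initial point or on the mollification parameter $\eps$. We set
\[
k(t):=t^{-\frac d{2p}}\bar\kappa(t),\qquad \frac1{q_1}:=\frac12-\alpha,\qquad \varpi(s,t):=(t-s)^{\frac12-\frac1{q_1}}\|k\|_{L^{q_1}(s,t)} .
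\]
By H\"older's inequality, $\varpi(s,t)\le C(t-s)^\alpha$, the function $\varpi^2$ is superadditive, and
\begin{equation}\label{eq:varpi}
\|k\|_{L^2(s,t)}+\int_s^t(r-s)^{-1/2}k(r)\,dr\le C\varpi(s,t).
\end{equation}

\subsection{Lipschitz random fields}

Let $\mathcal W$ be the space of continuous paths $w:[0,T]\to\real^d$ with $w_0=0$, and let $H=\{h\in\mathcal W:\dot h\in L^2\}$ be the Cameron-Martin space. A \textit{field} is a Borel map $g(t,w,x)$ on $[0,T]\times\mathcal W\times\real^d$ which depends on $w$ only through $w_{\cdot\wedge t}$. We often abbreviate $g(t,W,x)$ to $g(t,x)$.

\begin{defi}
For $\varrho\ge1$, a field $g$ belongs to $\cC_\varrho(\kappa)$ if, for all $t,w,x$ and all $h\in H$,
\[
|g(t,w,x)|\le\kappa(t,x),\qquad |g(t,w+h,x)-g(t,w,x)|\le\kappa(t,x)\|\dot h\|_{L^\varrho(0,t)} .
\]
\end{defi}

The second condition is the pointwise form of the bound $\|D_\cdot g(t,x)\|_{L^{\varrho'}(0,t)}\le\kappa(t,x)$, where $\varrho'$ is the conjugate exponent. Up to a constant, it weakens as $\varrho$ grows. For $\varrho\le2$ we put $\delta:=1/\varrho-1/2$, so that $\|\dot h\|_{L^\varrho(s,t)}\le(t-s)^\delta\|\dot h\|_{L^2(s,t)}$.

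Let $w\otimes_sw'$ be the path equal to $w$ on $[0,s]$ and to $w_s+w'_{\cdot-s}$ afterwards. The field $g$ \textit{frozen at time $s$} is
\[
g_s(t,w,x):=\E\big[g(t,w\otimes_sW,x)\big].
\]
It depends only on $w_{\cdot\wedge s}$, and it belongs to $\cC_\varrho(\kappa)$ if $g$ does.

\begin{remark}\label{rem:restart}
If $g\in\cC_\varrho(\kappa)$ and $(s,w)$ is fixed, then $(t,w',x)\mapsto g(s+t,w\otimes_sw',x)$ belongs to $\cC_\varrho(\kappa(s+\cdot,\cdot))$. Conditionally on the past up to time $s$, a solution of \eqref{eq:SDE} therefore solves an equation of the same class. Hence estimates proved from time $0$ hold conditionally from time $s$, with the same constants.
\end{remark}

\subsection{Three tools}

The first tool is Gaussian concentration \cite[Section 4.5]{Bo}. If $\Phi:\mathcal W\to\real$ is measurable and $|\Phi(w+h)-\Phi(w)|\le L\|\dot h\|_{L^2}$ for all $w$ and $h\in H$, then
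\begin{equation}\label{eq:conc}
\|\Phi(W)-\E\Phi(W)\|_a\le C_aL,\qquad a<\infty .
\end{equation}
The second is the time reversal formula of \cite{FPS}.

\begin{lemma}\label{lem:rev}
Let $B$ be a Brownian motion on $[s,t]$ with $B_s$ deterministic. Let $g$ be a deterministic scalar function with $\|g(r,\cdot)\|_{\cC^1_b}\in L^\ell(s,t)$ for some $\ell>2$. Then
\begin{align*}
\int_s^t\nabla g(r,B_r)\,dr={}&-\int_s^tg(r,B_r)\,dB_r-\int_0^{t-s}g(t-v,B_{t-v})\,d\check B_v\\
&+\int_s^tg(r,B_r)\frac{B_r-B_s}{r-s}\,dr,
\end{align*}
where $\check B$ is a Brownian motion in the filtration of $(B_{t-v})_v$.
\end{lemma}

\begin{proof}
For smooth $g$ the left-hand side is the covariation of $g(\cdot,B)$ and $B$. It is thus the backward integral minus the forward integral of $g(\cdot,B)$ against $B$. The reversed path is a bridge: $d_vB_{t-v}=d\check B_v-\frac{B_{t-v}-B_s}{t-s-v}dv$. This gives the formula. For general $g$, mollify; since $\ell>2$, every term converges in probability.
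\end{proof}

The third is a multiplicative John-Nirenberg inequality.

\begin{lemma}\label{lem:JN}
Let $(M_{r,r'})_{s\le r\le r'\le t}$ be random matrices, continuous in $(r,r')$, such that $M_{r,r'}$ is $\cF_{r'}$-measurable, $M_{r,r}=\Id$ and $M_{r',r''}M_{r,r'}=M_{r,r''}$. Let $m\ge1$. If $\E_r|M_{r,t}-\Id|\le\eta_m:=2^{-m-3}$ a.s. for every $r\in[s,t]$, then $\E_s[\sup_r|M_{s,r}|^m]\le4^m$.
\end{lemma}

\begin{proof}
By approximation from above and Fatou's lemma, the hypothesis extends to stopping times $\sigma\in[s,t]$. Let $\sigma'$ be the first time $r\ge\sigma$ at which $|M_{\sigma,r}|=2$. On $\{\sigma'\le t\}$ we have $|M_{\sigma',t}-\Id|\le1/4$ with conditional probability at least $1/2$. In that case $|M_{\sigma,t}|\ge3/2$, so $|M_{\sigma,t}-\Id|\ge1/2$. Markov's inequality gives $\P(\sigma'\le t\,|\,\cF_\sigma)\le4\eta_m$. By iteration, $\P(\sup_r|M_{s,r}|>2^j\,|\,\cF_s)\le(4\eta_m)^j$. The $m$-th moment is thus at most $\sum_{j\ge0}2^{m(j+1)}(4\eta_m)^j=2^{m+1}$.
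\end{proof}

\section{The SDE, its linearization and the BSPDE}\label{sec:eq}

\subsection{Weak solutions of the SDE with random drift}

\begin{defi}
A weak solution of \eqref{eq:SDE} consists of a filtered probability space, an $(\cF_t)$-Brownian motion $W$ and a continuous adapted process $X$ such that, almost surely, $\int_0^T|b(t,W,X_t)|^2dt<\infty$ and \eqref{eq:SDE} holds. It is strong if $X$ is adapted to the completed filtration $(\cF^W_t)$ of $W$.
\end{defi}

The square integrability is the convention of \cite{KR}. In this subsection $b,f\in\cC_\varrho(\kappa)$ with $1\le\varrho\le2$.

\begin{lemma}\label{lem:Girsanov}
For any weak solution, $\Q:=\cE(-\int b(t,X_t)\cdot dW_t)_T\,\P$ is a probability under which $X-x$ is a Brownian motion. For $1\le a<a_1$ and any random variable $\xi$,
\begin{equation}\label{eq:transfer}
\|\xi\|_{L^a(\P)}\le C\|\xi\|_{L^{a_1}(\Q)},\qquad\|\xi\|_{L^a(\Q)}\le C\|\xi\|_{L^{a_1}(\P)} .
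\end{equation}
Under both measures, for $\lambda>0$ and $a<p$,
\begin{equation}\label{eq:Krylov}
\E\exp\Big(\lambda\int_0^T\kappa^2(t,X_t)\,dt\Big)\le C_\lambda,\qquad\|\kappa(t,X_t)\|_a\le Ck(t).
\end{equation}
\end{lemma}

\begin{proof}
The heat kernel bound gives $\int_s^t\|P_{r-s}\kappa^2(r)\|_\infty dr\le C(t-s)^{4\alpha}$. With Khasminskii's lemma, this proves \eqref{eq:Krylov} for a Brownian motion.

Let $\sigma_n$ be the first time at which $\int_0^\cdot|b|^2dt$ reaches $n$, capped at $T$, and let $\Q_n$ be the measure defined by the exponential stopped at $\sigma_n$. Under $\Q_n$, $X$ coincides with a Brownian motion up to $\sigma_n$, so $\Q_n(\sigma_n<T)\le C/n$. Hence $\Q$ has mass at least $\Q_n(\sigma_n=T)\to1$, and Girsanov's theorem applies. By \eqref{eq:Krylov} under $\Q$, the density $d\P/d\Q=\cE(\int b\cdot dX)_T$ has bounded moments of all positive and negative orders. The rest follows from H\"older's inequality.
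\end{proof}

A field and the point $X_t$ at which it is evaluated depend on the same noise. The next lemma decouples them. We set
\[
\osc_\eps g(t,w,x):=\int\mathfrak p_\eps(y)\,|g(t,w,x+y)-g(t,w,x)|\,dy .
\]

\begin{lemma}\label{lem:dec}
Let $X$ be a weak solution and $g\in\cC_\varrho(\kappa)$. For $s<r$ and $a<p$,
\begin{equation}\label{eq:dec}
\|(g-g_s)(r,X_r)\|_a\le C(r-s)^\delta k(r).
\end{equation}
Moreover,
\begin{equation}\label{eq:Leb}
\int_0^T|\osc_\eps g(t,X_t)|^2dt\underset{\eps\to0}{\longrightarrow}0\quad\text{in probability}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:transfer} we may work under $\Q$. Let $G$ be an independent centered Gaussian vector of covariance $(r-s)\Id$. Put $W'=W$ on $[0,s]$ and
\[
W'_t=W_s+X_t-X_s+\frac{t-s}{r-s}\,(G-X_r+X_s),\qquad t\in[s,r].
\]
A Brownian bridge is independent of the endpoint, so $W'_\cdot-W_s$ is a Brownian motion on $[s,r]$ independent of $(\cF_s,X_r)$. The path $h=W-W'$ vanishes on $[0,s]$ and satisfies
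\[
\|\dot h\|_{L^2(s,r)}\le\|\kappa(\cdot,X_\cdot)\|_{L^2(0,T)}+(r-s)^{-1/2}|G-X_r+X_s|=:R .
\]
All the moments of $R$ are bounded. Replacing $W$ by $W'$ in $g(r,W,X_r)$ costs at most $\kappa(r,X_r)(r-s)^\delta R$. Conditionally on $(\cF_s,X_r)$, the variable $g(r,W',X_r)$ has mean $g_s(r,W,X_r)$, and \eqref{eq:conc} applies to it with $L=\kappa(r,X_r)(r-s)^\delta$. Together with \eqref{eq:Krylov}, this proves \eqref{eq:dec}.

Now take $s=0$, and let $H_0$ be countable and dense in $H$. By Lebesgue's theorem, for every $w$ and almost every $x$ we have $P_\eps\kappa(r,x)\to\kappa(r,x)$ and $\osc_\eps g(r,w+h',x)\to0$ for all $h'\in H_0$. As a function of $h'$, the last quantity is Lipschitz with constant $C(P_\eps\kappa+\kappa)(r,x)$. The convergence therefore holds for all $h'\in H$ simultaneously. Since $X_r$ has a density and is independent of $W'$, we may take $(w,x,h')=(W',X_r,h)$. Thus $\osc_\eps g(r,W,X_r)\to0$ a.s. This variable is bounded by $Ck(r)$ in $L^a$ for some $a>2$, and $k\in L^2$, so \eqref{eq:Leb} follows.
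\end{proof}

For $\eps\in(0,1]$ let $b^\eps=P_\eps b$ and $f^\eps=P_\eps f$. Their spatial derivatives of any order are bounded by an $\eps$-dependent multiple of $\bar\kappa(t)$. With these coefficients \eqref{eq:SDE} is a Lipschitz ODE for each path $W$, and we denote its solution by $\hat X^\eps=(X^\eps,I^\eps)$. Likewise we write $\hat X=(X,I)$.

We shall twice use the following observation. Let $w\in\mathcal W$, $u\in L^2$, and let $\xi$ be a path with $\kappa(\cdot,\xi_\cdot)\in L^2$. By Picard iteration and Gronwall's lemma, the equation
\begin{equation}\label{eq:Volterra}
\dot h_t=u_t-b(t,w+h,\xi_t)
\end{equation}
has a unique solution $h\in H$, which is a measurable and non-anticipative function of the data. The idea of recovering $W$ from $X$ in this way is that of \cite[Proposition 3.1]{DR}.

\begin{prop}\label{prop:weak}
For every $x$, Equation \eqref{eq:SDE} has a weak solution, and the law of $(X,W)$ is unique. Moreover $(\hat X^\eps,W)\to(\hat X,W)$ in law as $\eps\to0$.
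\end{prop}

\begin{proof}
Let $B$ be a Brownian motion under a probability $\Q$, and put $X=x+B$. Solve $\dot h_t=-b(t,B+h,X_t)$ and set $W=B+h$, $\P=\cE(-\int\dot h\cdot dB)_T\,\Q$. By Novikov's criterion this is a weak solution. By Lemma \ref{lem:Girsanov} and uniqueness in \eqref{eq:Volterra}, every weak solution has this form, which gives uniqueness in law.

Carry out the same construction for $b^\eps$, with the same $B$. Then
\[
|\dot h^\eps_t-\dot h_t|\le CP_\eps\kappa(t,X_t)\,\|\dot h^\eps-\dot h\|_{L^2(0,t)}+\osc_\eps b(t,W,X_t).
\]
The integrals $\int_0^T(P_\eps\kappa)^2(t,X_t)dt$ are bounded in $L^1(\Q)$. Gronwall's lemma and \eqref{eq:Leb} give $h^\eps\to h$ in $H$, in probability. In the same way $f^\eps(\cdot,B+h^\eps,X)\to f(\cdot,W,X)$ in $L^2(0,T)$, in probability. The densities converge in probability, hence in $L^1(\Q)$ by Scheff\'e's lemma. The convergence in law follows.
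\end{proof}

\subsection{The linearized equation}

\begin{asm}\label{asm:main}
The fields $b$ (with values in $\real^d$) and $f$ (with values in $\real$) belong to $\cC_\varrho(\kappa)$, and one of the following holds:
\begin{itemize}
\item[(a)] $1\le\varrho<2$ and $\kappa\in L^q([0,T];L^p(\real^d))$;
\item[(b)] $\varrho=2$ and $\kappa$ is constant (we then take $p=\infty$).
\end{itemize}
\end{asm}

This assumption is in force throughout the subsection. We fix $\eps$ and $x$, work in the filtration of $W$, and write $X$ for $X^\eps$. Let $J_{s,t}$ solve $\partial_tJ_{s,t}=\nabla b^\eps(t,X_t)J_{s,t}$ with $J_{s,s}=\Id$, and put $J_t=J_{0,t}$. The Jacobian of the system $\hat X^\eps$ is
\[
\hat J_{s,t}=\begin{pmatrix}J_{s,t}&0\\ \int_s^t\nabla f^\eps(r,X_r)J_{s,r}\,dr&1\end{pmatrix}.
\]
For fixed $\eps$ these matrices are bounded by a deterministic constant.

Put $\kappa_\eps=c_dP_{2\eps}\kappa$. Let $\cR$ be the set of scalar fields $g\in\cC_\varrho(\kappa_\eps)$, smooth in $x$, such that
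\[
|\nabla g|\le\eps^{-1/2}\kappa_\eps,\qquad|\nabla^jg(t,w,x)|\le c_{j,g}\,\bar\kappa(t)\quad(j\ge0),
\]
for some finite constants $c_{j,g}$. We have $|\nabla^j\mathfrak p_\eps|\le C\eps^{-j/2}\mathfrak p_{2\eps}$. We can thus choose $c_d$ so that $b^\eps\in\cC_\varrho(\kappa_\eps)$ and $\cR$ contains the components of $b^\eps$, $f^\eps$, $\eps^{1/2}\nabla b^\eps$ and $\eps^{1/2}\nabla f^\eps$. The set $\cR$ is convex, symmetric and stable under $g\mapsto g_s$. Since $\|\kappa_\eps(t)\|_{L^p}\le c_d\bar\kappa(t)$, Lemmas \ref{lem:Girsanov} and \ref{lem:dec} apply to $\kappa_\eps$ with the same function $k$.

Set $N=1$ in case (a) and $N=\log(e+T/\eps)$ in case (b). The aim of this subsection is the following estimate.

\begin{prop}\label{prop:J}
There is $c>0$ such that, for $g\in\cR$, $0\le s\le t\le T$ and $1\le\ell<\infty$,
\begin{align}
\E_s\Big[\Big|\int_s^t\nabla g(r,X_r)J_{s,r}\,dr\Big|^2\Big]^{1/2}&\le C\big(N(t-s)\big)^\alpha\qquad\text{if }N(t-s)\le c,\label{eq:J1}\\
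\E_s\Big[\sup_{r\in[s,t]}|\hat J_{s,r}|^\ell\Big]^{1/\ell}&\le4e^{C_\ell N(t-s)}.\label{eq:J2}
\end{align}
\end{prop}

Fix exponents $2<a_0<a_1<a_2<a<p$ and $m$ with $1/m<1/2-1/a_0$. In the next three lemmas we assume, for some $T_0\le T$, the \textit{a priori} bound
\begin{equation}\label{eq:B}
\|J^*\|_m\le4,\qquad J^*:=\sup_{r\le T_0}|J_r| .
\end{equation}
It will be removed by a continuity argument. We write $\cD_g(r):=\nabla g(r,X_r)J_r$. Let $\cK$ be the smallest constant such that
\[
\Big\|\int_s^t\cD_g(r)\,dr\Big\|_2\le\cK\,\varpi(s,t)\qquad\text{for all }g\in\cR\text{ and }0\le s\le t\le T_0 .
\]
It is finite, because \eqref{eq:Krylov} and \eqref{eq:B} give
\begin{equation}\label{eq:crude}
\|\cD_g(r)\|_2\le C\eps^{-1/2}k(r).
\end{equation}

\begin{lemma}[Integration by parts]\label{lem:Bismut}
Assume \eqref{eq:B}. For $g\in\cR$ and $0\le s<r\le T_0$,
\begin{align}
\int_0^r\|\E_\theta\cD_g(r)\|_2^2\,d\theta&\le Ck(r)^2,\label{eq:Bis1}\\
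\|\E_s\cD_{g-g_s}(r)\|_2&\le C(r-s)^{\delta-1/2}k(r).\label{eq:Bis2}
\end{align}
\end{lemma}

\begin{proof}
Let $u(w,y)$ be either $g(r,w,y)$ or $(g-g_s)(r,w,y)$, and put $\cD=\nabla u(W,X_r)J_r$. Let $\phi$ be a bounded progressive $\real^d$-valued process which vanishes outside $[s,r]$. In this proof $C'$ denotes deterministic constants which may depend on $\eps$ and $\phi$.

\smallskip\noindent\textbf{Step 1:} A perturbation of the noise.
Put $V_t=J_t\int_0^t\phi_\theta d\theta$, so that $\dot V=\nabla b^\eps V+J\phi$. For $\nu\in(0,1]$ put $\tilde X=X+\nu V$. As in \eqref{eq:Volterra}, let $h$ be the adapted solution on $[0,r]$ of
\[
\dot h_t=b^\eps(t,W,X_t)+\nu\dot V_t-b^\eps(t,W+h,\tilde X_t).
\]
It vanishes on $[0,s]$. By construction, $\tilde X$ is the solution of the mollified equation driven by the path $W+h$. Taylor's formula gives
\[
|\dot h_t|\le\nu|J_t\phi_t|+C'\nu^2\bar\kappa(t)+C\kappa_\eps(t,\tilde X_t)\|\dot h\|_{L^2(0,t)} .
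\]
By Gronwall's lemma $\|\dot h\|_{L^2}\le C'\nu$. Since $\kappa_\eps$ is continuous in space, we also get
\[
\limsup_{\nu\to0}\nu^{-1}\|\dot h\|_{L^2}\le Y:=CJ^*\|\phi\|_{L^2(s,r)}\exp\Big(C\int_0^T\kappa_\eps^2(t,X_t)\,dt\Big).
\]
Let $a'<2$ be conjugate to $a$. As $1/m+1/2<1/a'$, the bounds \eqref{eq:Krylov} and \eqref{eq:B} yield $\|Y\|_{a'}\le C\|\phi\|_{L^2(\Omega\times[s,r])}$.

\smallskip\noindent\textbf{Step 2:} Duality.
Let $L=\cE(-\int\dot h\cdot dW)$. By Girsanov's theorem, $\E[L_r\,u(W+h,\tilde X_r)]=\E[u(W,X_r)]$. Hence
\begin{align*}
\E[u(W,\tilde X_r)-u(W,X_r)]={}&\E[u(W,\tilde X_r)-u(W+h,\tilde X_r)]\\
&+\E[(1-L_r)\,u(W+h,\tilde X_r)].
\end{align*}
Divide by $\nu$ and let $\nu\to0$. The left-hand side tends to $\E[\nabla u(W,X_r)V_r]=\E\int_s^r(\E_\theta\cD)\phi_\theta\,d\theta$.

The shift $h$ does not affect $g_s$. The first term on the right is therefore bounded by $(r-s)^\delta\E[\kappa_\eps(r,\tilde X_r)\|\dot h\|_{L^2}]$. For the second, the Burkholder-Davis-Gundy (BDG) inequality gives $\|1-L_r\|_{a'}\le C\big\|\sup_tL_t\,\|\dot h\|_{L^2}\big\|_{a'}$, and $\sup_tL_t\to1$ in every $L^\ell$. The bound $\|\dot h\|_{L^2}\le C'\nu$ allows us to use the reverse Fatou lemma, and we obtain
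\[
\Big|\E\int_s^r(\E_\theta\cD)\phi_\theta\,d\theta\Big|\le C\big((r-s)^\delta k(r)+\|u(W,X_r)\|_a\big)\|Y\|_{a'} .
\]
The choice $\phi_\theta=(\E_\theta\cD)^\top\mathbf 1_{[s,r]}(\theta)$ gives
\[
\Big(\int_s^r\|\E_\theta\cD\|_2^2\,d\theta\Big)^{1/2}\le C\big((r-s)^\delta k(r)+\|u(W,X_r)\|_a\big).
\]
For $u=g$ and $s=0$ this is \eqref{eq:Bis1}. For $u=g-g_s$ we use \eqref{eq:dec} and $\|\E_s\cD\|_2\le\|\E_\theta\cD\|_2$ to get \eqref{eq:Bis2}.
\end{proof}

\begin{lemma}[Frozen fields]\label{lem:frozen}
Assume \eqref{eq:B} and let $0\le s<t\le T_0$. Let $g\in\cR$ depend on $w$ only through $w_{\cdot\wedge s}$, and suppose that $\|g(r,X_r)\|_a\le\lambda k(r)$ for $r\in(s,t)$. Then
\[
\Big\|\int_s^t\cD_g(r)\,dr\Big\|_2\le C\big(\lambda+\cK(t-s)^{2\alpha}\big)\varpi(s,t).
\]
\end{lemma}

\begin{proof}
For $r\in[s,t]$, the function $U(r)=\int_r^tP_{r'-r}g(r')\,dr'$ is $\cF_s$-measurable and solves $\partial_rU+\frac12\Delta U+g=0$ with $U(t)=0$. It\^o's formula for $\nabla U(r,X_r)J_r$ gives
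\begin{equation}\label{eq:ITfrozen}
\int_s^t\cD_g\,dr=\nabla U(s,X_s)J_s+\int_s^tdW_r^\top\,\nabla^2U(r,X_r)J_r+\int_s^t\cD_{b^\eps\cdot\nabla U}\,dr .
\end{equation}

\noindent\textbf{Step 1:} The last term.
We have $\|\nabla P_\tau\|_{L^p\to L^\infty}\le C\tau^{-1/2-d/2p}$. Apply this to $g$, to $\nabla g$ and to $g(\cdot,w+h,\cdot)-g(\cdot,w,\cdot)$, in which $h$ may be stopped at $s$. With H\"older's inequality in time, we get
\begin{gather*}
|\nabla U|+\eps^{1/2}|\nabla^2U|\le C(t-s)^{2\alpha},\\
|\nabla U(r,w+h,y)-\nabla U(r,w,y)|\le C(t-s)^{2\alpha}\|\dot h\|_{L^\varrho(0,s)} .
\end{gather*}
All the spatial derivatives of $U$ are bounded. Therefore $\mathbf 1_{[s,t]}\,b^\eps\cdot\nabla U$ belongs to $C(t-s)^{2\alpha}\cR$, and the last term of \eqref{eq:ITfrozen} has norm at most $C\cK(t-s)^{2\alpha}\varpi(s,t)$.

\smallskip\noindent\textbf{Step 2:} The first two terms.
Each of them has norm at most $C\|\Xi J^*\|_2\le C\|\Xi\|_{a_0}$, where
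\[
\Xi=|\nabla U(s,X_s)|+\Big(\int_s^t|\nabla^2U(r,X_r)|^2dr\Big)^{1/2}.
\]
Under $\Q$ the process $X$ is a Brownian motion, and It\^o's formula reads
\[
A:=\int_s^t\nabla g(r,X_r)\,dr=\nabla U(s,X_s)+\int_s^t\nabla^2U(r,X_r)\,dX_r .
\]
Conditioning on $\cF_s$ and using the lower BDG inequality, we find $\|\Xi\|_{L^{a_1}(\Q)}\le C\|A\|_{L^{a_1}(\Q)}$. Given $\cF_s$, the function $g$ is deterministic and Lemma \ref{lem:rev} applies to $A$. By \eqref{eq:transfer}, $\|g(r,X_r)\|_{L^{a_2}(\Q)}\le C\lambda k(r)$. The BDG, Minkowski and H\"older inequalities then give
\[
\|A\|_{L^{a_1}(\Q)}\le C\lambda\Big(\|k\|_{L^2(s,t)}+\int_s^t(r-s)^{-1/2}k(r)\,dr\Big).
\]
By \eqref{eq:varpi} and \eqref{eq:transfer}, we conclude that $\|\Xi\|_{a_0}\le C\lambda\varpi(s,t)$.
\end{proof}

\begin{lemma}\label{lem:core}
There is $c_0>0$ such that, if \eqref{eq:B} holds and $NT_0\le c_0$, then
\[
\Big\|\int_0^{T_0}\cD_g(r)\,dr\Big\|_2\le C(NT_0)^\alpha\qquad\text{for all }g\in\cR .
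\]
\end{lemma}

\begin{proof}
\textbf{Case (a).} Here $\delta>0$. Fix $g\in\cR$ and $[s,t]\subset[0,T_0]$. Divide $[s,t]$ into $2^n$ intervals of length $\tau_n=2^{-n}(t-s)$, and let $r_n$ be the left endpoint of the interval containing $r$. Put $g^n(r)=g_{r_n}(r)$ and
\begin{equation}\label{eq:An}
\cA_n(r)=\cD_{g^n}(r)+\E_{r_n}\cD_{g-g^n}(r).
\end{equation}
By martingale convergence, $\nabla g^n(r,y)\to\nabla g(r,y)$ a.s. for each $y$. The convergence is locally uniform in $y$, since second derivatives are bounded. By dominated convergence, $\int_s^t\cA_n\to\int_s^t\cD_g$ in $L^2(\P)$.

Lemma \ref{lem:frozen}, \eqref{eq:Bis2} and \eqref{eq:varpi} give $\|\int_s^t\cA_0\|_2\le C(1+\cK T_0^{2\alpha})\varpi(s,t)$. Next,
\[
\cA_{n+1}-\cA_n=\cD_{g^{n+1}-g^n}+\E_{r_{n+1}}\cD_{g-g^{n+1}}-\E_{r_n}\cD_{g-g^n} .
\]
We integrate this over an interval $S$ of generation $n$. On each half of $S$, the field $(g^{n+1}-g^n)/2$ coincides with an element of $\cR$ that depends on the path only up to the left endpoint of that half. By \eqref{eq:dec}, Lemma \ref{lem:frozen} applies to it with $\lambda=C\tau_n^\delta$. The other two terms are bounded by \eqref{eq:Bis2} and \eqref{eq:varpi}. Thus
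\[
\Big\|\int_S(\cA_{n+1}-\cA_n)\,dr\Big\|_2\le C(\tau_n^\delta+\cK\tau_n^{2\alpha})\,\varpi(S).
\]
Now $\E_{r_n}\cA_{n+1}(r)=\E_{r_n}\cD_g(r)=\E_{r_n}\cA_n(r)$. As $S$ runs through generation $n$, these integrals are therefore martingale differences. By orthogonality and the superadditivity of $\varpi^2$, the same bound holds with $[s,t]$ in place of $S$.

Summing over $n$ and taking the supremum over $g,s,t$, we find $\cK\le C(1+\cK T_0^{2\alpha})$. Since $\cK$ is finite, $\cK\le2C$ if $c_0$ is small. It remains to recall that $\varpi(0,T_0)\le CT_0^\alpha$.

\smallskip\noindent\textbf{Case (b).} Here $k$ is constant. Write $\E_\theta\cD_g(r)=M^r+\int_0^\theta z^r_v\,dW_v$, with $M^r$ deterministic. By It\^o's isometry, \eqref{eq:crude} and \eqref{eq:Bis1},
\[
(r+\eps)|M^r|^2+\int_0^r(r-\theta+\eps)\|z^r_\theta\|_2^2\,d\theta=\eps\|\cD_g(r)\|_2^2+\int_0^r\|\E_\theta\cD_g(r)\|_2^2\,d\theta\le C,
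\]
where $z$ is measured in the Hilbert-Schmidt norm. The stochastic Fubini theorem gives
\[
\int_0^{T_0}\cD_g(r)\,dr=\int_0^{T_0}M^r\,dr+\int_0^{T_0}\Big(\int_\theta^{T_0}z^r_\theta\,dr\Big)dW_\theta .
\]
We apply the Cauchy-Schwarz inequality in $r$, using $\int_\theta^T(r-\theta+\eps)^{-1}dr\le N$. The second moment of the left-hand side is then at most $CNT_0$. This suffices, since $\alpha\le1/2$ and we may take $c_0\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:J}]
Let
\[
\eta(\tau)=\sup_{0\le t-s\le\tau}\big\|\E_s|\hat J_{s,t}-\Id|\big\|_\infty .
\]
For fixed $\eps$, $|\partial_t\hat J_{s,t}|$ is bounded by a deterministic multiple of $\bar\kappa(t)$. So $\eta$ is continuous, and $\eta(0)=0$.

Suppose that $N\tau\le c_0$ and $\eta(\tau)\le\eta_m$. By Lemma \ref{lem:JN}, the equation restarted at any time $s$ (Remark \ref{rem:restart}) a.s. satisfies \eqref{eq:B} on intervals of length at most $\tau$. Lemma \ref{lem:core} then gives the inequality in \eqref{eq:J1} for $t-s\le\tau$. The rows of $\hat J_{s,t}-\Id$ are integrals of that form, so $\eta(\tau)\le C(N\tau)^\alpha$.

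Choose $c\le c_0$ with $Cc^\alpha\le\eta_m/2$. By continuity, $\eta$ cannot reach $\eta_m$ on $[0,c/N]$. This proves \eqref{eq:J1}, as well as $\eta(\tau)\le C(N\tau)^\alpha$ on that interval. Given $\ell$, Lemma \ref{lem:JN} now applies with exponent $\ell$ on intervals of length $c_\ell/N$. Multiplying over consecutive intervals gives \eqref{eq:J2}.
\end{proof}

\subsection{The Fokker-Planck BSPDE}

This subsection uses no regularity with respect to $w$.

\begin{asm}\label{asm:Lp}
We have $p<\infty$. The fields $b$ and $f$ satisfy $\|b(t,w,\cdot)\|_{L^p}\le\tilde b(t)$ for some $\tilde b\in L^q(0,T)$, and $f\in L^q([0,T];L^p(\Omega\times\real^d))$.
\end{asm}

The mild form of \eqref{eq:BSPDE} is
\begin{equation}\label{eq:mild}
F(t)=\E\Big[\int_t^TP_{r-t}G(r)\,dr\,\Big|\,\cF^W_t\Big],\qquad G:=b\cdot\nabla F+f .
\end{equation}
Let $\cC^1_0$ be the space of $\cC^1$ functions which vanish at infinity together with their gradient. We have $\|P_\tau\|_{L^p\to\cC^1_0}\le C\tau^{-1/2-d/2p}$, and this function of $\tau$ is in $L^{q'}(0,T)$. Hence, for large $\lambda$, the right-hand side of \eqref{eq:mild} is a contraction on adapted processes for the norm $\sup_te^{\lambda t}\|F(t)\|_{L^p(\Omega;\cC^1_0)}$. So \eqref{eq:mild} has a unique solution in this space, and $G\in L^q([0,T];L^p(\Omega\times\real^d))$.

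As in \cite{CDR}, we represent the source term pointwise in space:
\[
G(r,y)=\E G(r,y)+\int_0^r\Gamma(t,r,y)\cdot dW_t,\qquad Z(t):=\int_t^TP_{r-t}\Gamma(t,r)\,dr,
\]
with $\Gamma$ jointly measurable. The BDG inequality shows that, almost surely,
\[
[\Gamma]^2:=\int_0^T\|\Gamma(\cdot,r,\cdot)\|^2_{L^p(\real^d;L^2(0,r))}\,dr<\infty .
\]
Put $F^\eps=P_\eps F$ and $Z^\eps=P_\eps Z$. These fields are smooth in space, and their derivatives are a.s. square integrable in time, locally uniformly in space. The stochastic Fubini theorem gives
\begin{equation}\label{eq:BSPDEeps}
dF^\eps=-\Big(\frac12\Delta F^\eps+P_\eps G\Big)dt+Z^\eps\cdot dW_t,\qquad F^\eps(T)=0 .
\end{equation}
We call $(F,Z)$ the \textit{mild solution} of \eqref{eq:BSPDE}. By Duhamel's formula, any strong solution of \eqref{eq:BSPDE} in the spaces of \cite{DR} coincides with it. The next lemma is deterministic. It shows that $Z$ can be evaluated along the solution of the SDE.

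\begin{lemma}\label{lem:Z}
Let $\xi$ be a path which is H\"older continuous of every order less than $1/2$. There is a finite $C_\xi$ such that, for every measurable $\Gamma$,
\[
\int_0^T\Big(\int_t^TP_{r-t}|\Gamma(t,r)|(\xi_t)\,dr\Big)^2dt\le C_\xi[\Gamma]^2 .
\]
\end{lemma}

\begin{proof}
Fix $0<\gamma<1-d/p$. Let $\tau=2^{-n}T$ and $\psi_\tau(z)=\tau^{-d/2}(1+|z|/\sqrt\tau)^{-d-1}$. If $\tau/2<r-t\le\tau$, then
\[
\mathfrak p_{r-t}(\xi_t-y)\le C\big(1+|\xi_r-\xi_t|/\sqrt\tau\big)^{d+1}\psi_\tau(\xi_r-y)\le C_\xi\tau^{-\gamma}\psi_\tau(\xi_r-y).
\]
By Jensen's inequality and then H\"older's inequality in $y$, we have for fixed $r$
\[
\int_{\tau/2<r-t\le\tau}\big(P_{r-t}|\Gamma(t,r)|(\xi_t)\big)^2dt\le C_\xi\tau^{-\gamma-d/p}\|\Gamma(\cdot,r,\cdot)\|^2_{L^p(\real^d;L^2)} .
\]
By the Cauchy-Schwarz inequality in $r$, the part $\tau/2<r-t\le\tau$ of the inner integral in the statement has $L^2(dt)$ norm at most $C_\xi\tau^{(1-\gamma-d/p)/2}[\Gamma]$. These bounds are summable over $n$.
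\end{proof}

\section{The It\^o-Wentzell-Tanaka trick and its regularization effect}\label{sec:main}

\subsection{Main results}

We begin with the identity itself.

\begin{theorem}\label{thm:formula}
Let Assumption \ref{asm:Lp} hold and let $(F,Z)$ be the mild solution of \eqref{eq:BSPDE}. Let $X$ be a weak solution of \eqref{eq:SDE} along which $b$ and $f$ satisfy \eqref{eq:Leb}. Then, almost surely,
\begin{align*}
\int_0^Tf(t,X_t)\,dt={}&F(0,x)+\int_0^T(\nabla F+Z)(t,X_t)\cdot dW_t\\
&+\lim_{\eps\to0}\int_0^T\dv P_\eps Z(t,X_t)\,dt,
\end{align*}
where the limit exists in probability. All the hypotheses, including the existence of $X$, hold if $b,f\in\cC_2(\kappa)$ and $p<\infty$.
\end{theorem}

\begin{proof}
The It\^o-Wentzell formula (see \cite{Kr}), applied to \eqref{eq:BSPDEeps}, gives
\begin{align*}
\int_0^T(P_\eps G-b\cdot\nabla F^\eps)(t,X_t)\,dt={}&F^\eps(0,x)+\int_0^T(\nabla F^\eps+Z^\eps)(t,X_t)\cdot dW_t\\
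&+\int_0^T\dv Z^\eps(t,X_t)\,dt .
\end{align*}
The integrand on the left differs from $f$ by at most $\osc_\eps f+\|\nabla F(t)\|_\infty\osc_\eps b$. By \eqref{eq:Leb}, the left-hand side converges to $\int_0^Tf(t,X_t)dt$.

Since $F(t)\in\cC^1_0$, we have $F^\eps(0,x)\to F(0,x)$, and $\nabla F^\eps(\cdot,X)\to\nabla F(\cdot,X)$ in $L^2(0,T)$ a.s. The heat semigroup is strongly continuous and contractive on $L^p(\real^d;L^2)$, so $[P_\eps\Gamma-\Gamma]\to0$ a.s. Lemma \ref{lem:Z} applies to $\xi=X$, because $X-x-W\in H$. It gives $Z^\eps(\cdot,X)\to Z(\cdot,X)$ in $L^2(0,T)$ a.s. The stochastic integrals therefore converge in probability, and so must the remaining term.

The last assertion follows from Lemma \ref{lem:dec} and Proposition \ref{prop:weak}.
\end{proof}

\begin{remark}
In the setting of \cite{DR}, $Z(t)\in W^{2,p}$ with a norm integrable in time. Then $\dv Z$ is continuous in space, the limit is an ordinary integral, and we recover \eqref{eq:IWT}. Condition \eqref{eq:Leb} is not stated in \cite{DR}, but some condition of this kind is needed there too: for $b=0$, modifying $f$ on the null set $\{y=x+W_t\}$ changes only the left-hand side.
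\end{remark}

The identity alone carries no regularization, as it holds for $b=0$ and $f=\varphi(x-W_t)$ with $\varphi$ continuous and compactly supported. The regularization effect is the object of our main theorem.

\begin{theorem}\label{thm:main}
Let Assumption \ref{asm:main} hold. For every $x\in\real^d$, Equation \eqref{eq:SDE} has a strong solution, and pathwise uniqueness holds. Moreover, $\hat X^x_t=\big(X^x_t,\int_0^tf(s,X^x_s)\,ds\big)$ satisfies the following estimates.
\begin{itemize}
\item In case (a), for all $\ell\in[1,\infty)$ and $x,y\in\real^d$,
\begin{equation}\label{eq:Lip}
\E\Big[\sup_{t\le T}|\hat X^x_t-\hat X^y_t|^\ell\Big]\le C_\ell|x-y|^\ell .
\end{equation}
In particular, for every $t$, the map $x\mapsto\hat X^x_t$ has a version in $\bigcap_{\ell<\infty}W^{1,\ell}_{loc}(\real^d)$.
\item In case (b), for $t\le T$ and $|x-y|\le1$,
\begin{equation}\label{eq:Hol}
\E|\hat X^x_t-\hat X^y_t|\le C|x-y|^{\exp(-Ct)} .
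\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1:} Strong convergence of the approximations.
Let $\hat b=(b,f)$. Differentiating the ODE with respect to its parameter gives
\[
\partial_\eps\hat X^\eps_t=\int_0^t\hat J_{r,t}\,\zeta_r\,dr,\qquad\zeta_r=\frac12\Delta P_\eps\hat b(r,X^\eps_r).
\]
Each component of $\zeta_r$ has the form $\frac12\eps^{-1/2}\sum_i\partial_ig_i(r,X^\eps_r)$ with $g_i\in\cR$. In particular $\|\zeta_r\|_2\le C\eps^{-1}k(r)$.

Put $\tau=\eps^{1/4}$, and choose $\eps_0$ so that $N\tau\le c$ for $\eps\le\eps_0$. Let $[s,s']\subset[0,t]$ have length at most $\tau$. For $g\in\cR$ write $\nabla g=\nabla g\,J_{s,r}-\nabla g\,(J_{s,r}-\Id)$. Using \eqref{eq:J1} for both terms, and the Cauchy-Schwarz inequality for the second, we get
\[
\Big\|\int_s^{s'}\zeta_r\,dr\Big\|_1\le C\eps^{-1/2}+C\eps^{-1}(N\tau)^\alpha\int_s^{s'}k(r)\,dr .
\]
By \eqref{eq:J1} again, the second term on the right also bounds $\|\int_s^{s'}(\hat J_{r,s'}-\Id)\zeta_r\,dr\|_1$. Now
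\[
\int_s^{s'}\hat J_{r,t}\,\zeta_r\,dr=\hat J_{s',t}\Big(\int_s^{s'}\zeta_r\,dr+\int_s^{s'}(\hat J_{r,s'}-\Id)\zeta_r\,dr\Big),
\]
and the bracket is $\cF_{s'}$-measurable. We apply \eqref{eq:J2} and sum over a partition of $[0,t]$ into at most $C/\tau$ such intervals. This gives
\[
\|\partial_\eps\hat X^\eps_t\|_1\le Ce^{CNt}\big(\eps^{-3/4}+N^\alpha\eps^{-1+\alpha/4}\big).
\]
Put $\gamma=\alpha/8$. In case (a) we have $N=1$, and we set $t_*=T$. In case (b) we have $e^{CNt}\le C\eps^{-\Lambda t}$ for a constant $\Lambda$, and we choose $t_*\in(0,T]$ with $\Lambda t_*\le\gamma/2$. In both cases the right-hand side is at most $C\eps^{\gamma-1}$ for $t\le t_*$. Hence there is an $\cF^W_t$-measurable variable $\Phi_t(W)$ such that
\begin{equation}\label{eq:rate}
\|\hat X^\eps_t-\Phi_t(W)\|_1\le C\eps^\gamma,\qquad t\le t_*,\quad\eps\le\eps_0 .
\end{equation}

\noindent\textbf{Step 2:} Strong existence and pathwise uniqueness.
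Let $(X,W)$ be any weak solution. By Proposition \ref{prop:weak} and \eqref{eq:rate}, the pairs $(\hat X_t,W)$ and $(\Phi_t(W),W)$ have the same law. So $\hat X_t=\Phi_t(W)$ a.s. for $t\le t_*$. This settles case (a).

In case (b), two solutions driven by the same Brownian motion agree on $[0,t_*]$. The time $t_*$ does not depend on the initial point or on the particular drift in the class. By Remark \ref{rem:restart}, the two solutions agree on $[t_*,2t_*]$, and so on. Pathwise uniqueness thus holds on $[0,T]$. Strong existence follows from Proposition \ref{prop:weak} and the Yamada-Watanabe theorem, applied to the path-dependent equation satisfied by the pair $(X,W)$.

\smallskip\noindent\textbf{Step 3:} Regularity in $x$.
Integrating \eqref{eq:J2} along the segment from $x$ to $y$ gives
\[
\Big\|\sup_{r\le t}|\hat X^{\eps,x}_r-\hat X^{\eps,y}_r|\Big\|_\ell\le4e^{C_\ell Nt}|x-y| .
\]
In case (a), let $\eps\to0$ along a sequence for which the convergence \eqref{eq:rate} is almost sure at all rational times. Fatou's lemma gives \eqref{eq:Lip}. The Sobolev regularity follows from Kolmogorov's criterion and from the boundedness of the difference quotients in $L^\ell(\Omega\times K)$, for $K$ compact.

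In case (b), let $t\le t_*$ and $|x-y|\le R:=1+2\kappa T$. Then
\[
\E|\hat X^x_t-\hat X^y_t|\le C\eps^{-\Lambda t}|x-y|+C\eps^\gamma .
\]
The choice $\eps=\eps_0(|x-y|/R)^{1/(\gamma+\Lambda t)}$ yields the exponent $\gamma/(\gamma+\Lambda t)\ge e^{-\Lambda t/\gamma}$. Solutions which start at distance at most $1$ stay at distance at most $R$. We can therefore restart at the multiples of $t_*$ and use Jensen's inequality. The exponents multiply, which gives \eqref{eq:Hol}.
\end{proof}

When $b=0$, the decomposition \eqref{eq:An} also works without a deterministic bound on $f$. Recall from \cite{DR} that $\D^{1,0,p}_q=L^q([0,T];\D^{1,0,p})$, where $\D^{1,0,p}$ is the closure of the smooth cylindrical fields for the norm
\[
\|g\|^p_{\D^{1,0,p}}=\E\|g\|_{L^p}^p+\int_0^T\E\|D_\theta g\|_{L^p}^p\,d\theta .
\]

\begin{prop}\label{prop:Dspace}
Let $p,q\in(2,\infty)$, with no further relation between them. For every adapted $f\in\D^{1,0,p}_q$,
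\[
\Big\|\int_0^Tf(t,\cdot+W_t)\,dt\Big\|_{L^p(\Omega;W^{1,p}(\real^d))}\le C\|f\|_{\D^{1,0,p}_q} .
\]
\end{prop}

\begin{proof}
Only the gradient needs an argument, and we may replace $f$ by $P_\eps f$. Let $\|\cdot\|$ be the norm of $L^p(\Omega\times\real^d)$; it is invariant under the shift $x\mapsto x+W_r$. In this proof we take $k(r)=\|f(r)\|_{\D^{1,0,p}}$, $q_1=q$, $\delta=1/2-1/p$ and $\cD_g(r)=\nabla g(r,x+W_r)$. Then \eqref{eq:varpi} and the superadditivity of $\varpi^2$ still hold.

The Clark-Ocone formula and the BDG inequality give $\|(f-f_s)(r)\|\le C(r-s)^\delta k(r)$, which replaces \eqref{eq:dec}. The Malliavin integration by parts formula gives
\[
\E_s\cD_{f-f_s}(r)=\frac1{r-s}\,\E_s\Big[(f-f_s)(r,x+W_r)(W_r-W_s)-\int_s^r(D_\theta f)(r,x+W_r)\,d\theta\Big].
\]
By the conditional H\"older inequality, its norm is at most $C(r-s)^{\delta-1/2}k(r)$, which replaces \eqref{eq:Bis2}. If $g$ is $\cF_s$-measurable and $\|g(r)\|\le\lambda k(r)$, then Lemma \ref{lem:rev} and the independence of $g(r)$ and $W_r-W_s$ give $\|\int_s^t\cD_g\|\le C\lambda\varpi(s,t)$. This replaces Lemma \ref{lem:frozen}.

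We now repeat case (a) of Lemma \ref{lem:core} on $[0,T]$, without the terms in $\cK$. Orthogonality is replaced by Burkholder's inequality $\|\sum_j\xi_j\|^2\le C\sum_j\|\xi_j\|^2$ for martingale differences. We obtain $\|\int_0^T\cA_0\|\le C\varpi(0,T)$ and $\|\int_0^T(\cA_{n+1}-\cA_n)\|\le C2^{-n\delta}\varpi(0,T)$. Finally $\|\cA_n(r)-\cD_f(r)\|\le2\|\nabla(f-f^n)(r)\|\to0$, and summing over $n$ concludes the proof.
\end{proof}

The example $f=\varphi(x-W_t)$ with $\varphi\in W^{1,p}$ shows that no more than one derivative can be gained.

\subsection{Examples and counterexamples}

Let $\beta(t,z,x)$ be Borel, with $|\beta(t,z,x)|\le\kappa(t,x)$ and $|\beta(t,z,x)-\beta(t,z',x)|\le\kappa(t,x)|z-z'|$, and put $b=\beta(t,\xi_t,x)$.
\begin{itemize}
\item Let $\xi_t$ be a non-anticipative functional of $W$ which is Lipschitz for the uniform norm, uniformly in $t$. Examples are $W_t$, a delayed value or a running maximum. Then case (a) applies with $\varrho=1$. For $\xi_t=W_t$, this makes the weak solutions constructed in \cite[Proposition 3.1]{DR} strong.
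\item Let $\xi_t=\int_0^tK(t,\theta)dW_\theta$ with $\sup_t\|K(t,\cdot)\|_{L^{\varrho'}}<\infty$ and $\varrho\le2$. Define $\xi_t(w)$ as the limit obtained from the dyadic step approximations of $K(t,\cdot)$ on $[0,t]$, and put $b=0$ on the $H$-invariant null set where this limit does not exist. Then $b\in\cC_\varrho(C\kappa)$. Case (a) thus covers the Riemann-Liouville fractional Brownian motion built on $W$, for every Hurst index. For indices below $1/2$, the kernel $D_\theta\xi_t$ is unbounded as $\theta\to t$.
\end{itemize}

\begin{remark}
Consider the classical example $b=\chi(x-w_t)|x-w_t|^\gamma e_1$, where $\chi$ is a smooth cutoff equal to $1$ near $0$ and $\gamma\in(0,1)$; see \cite{CDR,Zh}. It has several strong solutions starting from $0$. So Lipschitz continuity in $h$ cannot be weakened to H\"older continuity. If $p<\infty$ and $\gamma>1-d/p$, then $\|b(t)\|_{L^p}+\sup_\theta\|D_\theta b(t)\|_{L^p}$ is bounded. So the pointwise bound $\kappa$ in Theorem \ref{thm:main} cannot be replaced by the bound on $L^p$ norms of \cite[Assumption 3.2]{DR}.
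\end{remark}

We finally show that one cannot go beyond the Cameron-Martin norm. The construction uses alternating shear flows with random phases, a device due to Pierrehumbert \cite{Pi}. Here the phases are read from the driving noise itself. For pathwise non-uniqueness with drifts of negative regularity, see Hess-Childs and Rowan \cite{HR}.

\begin{theorem}\label{thm:counter}
Let $d\ge2$ and $2<\varrho<\infty$. There is $b\in\cC_\varrho(1)$, continuous in $(w,x)$, for which pathwise uniqueness fails for \eqref{eq:SDE} with $x=0$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} The drift.
It suffices to treat $d=2$. Choose an integer $\mu$ with $\mu(1-2/\varrho)\ge4$. Divide $E_n=[2^{-n},2^{1-n})$ into $M_n=2^{(\mu-1)n}$ intervals of length $\tau_n=2^{-\mu n}$, and let $\underline t$ be the left endpoint of the interval containing $t$. Let $i_n\in\{1,2\}$ have the parity of $n$. For a large $n_0$ chosen below, set
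\[
b(t,w,x)=\tau_n^{1/\varrho}\sin\Big(\frac{(x-w_t+w_{\underline t})^{i_{n+1}}}{\tau_n}\Big)e_{i_n},\qquad t\in E_n,\quad n>n_0,
\]
and $b=0$ at other times. Superscripts denote coordinates. Since $|h_t-h_{\underline t}|\le\tau_n^{1-1/\varrho}\|\dot h\|_{L^\varrho(0,t)}$, we have $b\in\cC_\varrho(1)$. On $E_n$, the equation for $Y=X-W$ is
\begin{equation}\label{eq:shear}
\dot Y_t=\tau_n^{1/\varrho}\sin\big((Y_t+W_{\underline t})^{i_{n+1}}/\tau_n\big)e_{i_n} .
\end{equation}
In particular $Y^{i_{n+1}}$ is constant on $E_n$.

\smallskip\noindent\textbf{Step 2:} Separation passes from one scale to the next.
For two adapted solutions $Y,\tilde Y$ of \eqref{eq:shear}, put
\[
\Theta_n=\frac{(Y-\tilde Y)^{i_{n+1}}_{2^{-n}}}{2\tau_n},\qquad G_n=\{|\sin\Theta_n|\ge2^{-n}\}.
\]
Integrating \eqref{eq:shear} over $E_n$, with $t_j=2^{-n}+j\tau_n$, we find
\[
\Theta_{n-1}=A+\sigma\sum_{j=0}^{M_n-1}\cos\big(A'+W^{i_{n+1}}_{t_j}/\tau_n\big),\qquad\sigma=2^{-\mu}\tau_n^{1/\varrho}\sin\Theta_n,
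\]
where $A$ and $A'$ are $\cF_{2^{-n}}$-measurable. We have $|\sigma|\le1$. By the choice of $\mu$, we also have $\sigma^2M_n\ge4^{-\mu}2^n$ on $G_n$.

For $j\ge1$, conditionally on $\cF_{t_{j-1}}$, the $j$-th phase is Gaussian with variance $1/\tau_n$. Modulo $2\pi$, its law is within $Ce^{-1/(2\tau_n)}$ of the uniform law in total variation. For a uniform phase $\Psi$ and real $y$, we have $|\E e^{iy\cos\Psi}|\le e^{-c\min(y^2,1)}$. By successive conditioning we get, on $G_n$, for every integer $l\ne0$ and all large $n$,
\[
\big|\E_{2^{-n}}e^{2il\Theta_{n-1}}\big|\le e^{-c\sigma^2(M_n-1)}+CM_ne^{-1/(2\tau_n)}\le2^{-n}.
\]
Let $L=2^{n-1}$. The Fej\'er kernel $\sum_{|l|<L}(1-|l|/L)e^{2il\theta}=\sin^2(L\theta)/(L\sin^2\theta)$ is non-negative, and it is at least $4L/\pi^2$ when $|\sin\theta|\le1/L$. On $G_n$, its conditional expectation at $\theta=\Theta_{n-1}$ is at most $2$. Hence
\begin{equation}\label{eq:sep}
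\P(G_n\setminus G_{n-1})\le C2^{-n}.
\end{equation}

\noindent\textbf{Step 3:} Two solutions from the origin.
For $n_1>n_0$, let $Y=0$ and $\tilde Y=\pi\tau_{n_1}e_{i_{n_1+1}}$ on $[0,2^{-n_1}]$, and let both follow the equation afterwards. Then $G_{n_1}$ holds surely. If $n_0$ is large, \eqref{eq:sep} gives $\P(G_{n_0})\ge1/2$ for every $n_1$. Thus
\[
\P\big(|Y_{2^{-n_0}}-\tilde Y_{2^{-n_0}}|\ge2^{-n_0}\tau_{n_0}\big)\ge1/2 .
\]
The paths $Y,\tilde Y$ are $1$-Lipschitz, so $(Y,\tilde Y,W)$ converges in law along a subsequence as $n_1\to\infty$. In the limit $W$ is a Brownian motion for the joint filtration, since the independence of its increments from the past is preserved. As $b$ is bounded and continuous in $(w,x)$, both $Y+W$ and $\tilde Y+W$ solve \eqref{eq:SDE} with $x=0$. The last displayed event is closed, so the two solutions differ with probability at least $1/2$.
\end{proof}

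\begin{thebibliography}{99}
\small

\bibitem{Bi} J.-M. Bismut. \textit{Large Deviations and the Malliavin Calculus}. Birkh\"auser, 1984.

\bibitem{Bo} V. I. Bogachev. \textit{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{CDR} L. Coutin, R. Duboscq and A. R\'eveillac. The It\^o-Tanaka trick: a non-semimartingale approach. arXiv:1907.03629.

\bibitem{Da} A. M. Davie. Uniqueness of solutions of stochastic differential equations. \textit{Int. Math. Res. Not.}, 2007.

\bibitem{DR} R. Duboscq and A. R\'eveillac. Stochastic regularization effects of semi-martingales on random functions. \textit{J. Math. Pures Appl.} 106, 2016. Numbering refers to arXiv:1507.05579.

\bibitem{EL} K. D. Elworthy and X.-M. Li. Formulae for the derivatives of heat semigroups. \textit{J. Funct. Anal.} 125, 1994.

\bibitem{FF} E. Fedrizzi and F. Flandoli. Noise prevents singularities in linear transport equations. \textit{J. Funct. Anal.} 264, 2013.

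\bibitem{FGP} F. Flandoli, M. Gubinelli and E. Priola. Well-posedness of the transport equation by stochastic perturbation. \textit{Invent. Math.} 180, 2010.

\bibitem{FPS} H. F\"ollmer, P. Protter and A. N. Shiryaev. Quadratic covariation and an extension of It\^o's formula. \textit{Bernoulli} 1, 1995.

\bibitem{HR} E. Hess-Childs and K. Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.

\bibitem{HKP} H. Holden, K. H. Karlsen and P. H. C. Pang. Strong solutions of a stochastic differential equation with irregular random drift. arXiv:2106.01790.

\bibitem{Kr} N. V. Krylov. On the It\^o-Wentzell formula for distribution-valued processes and related topics. \textit{Probab. Theory Related Fields} 150, 2011.

\bibitem{KR} N. V. Krylov and M. R\"ockner. Strong solutions of stochastic equations with singular time dependent drift. \textit{Probab. Theory Related Fields} 131, 2005.

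\bibitem{Le1} K. L\^e. A stochastic sewing lemma and applications. \textit{Electron. J. Probab.} 25, 2020.

\bibitem{Le2} K. L\^e. Quantitative John-Nirenberg inequality for stochastic processes of bounded mean oscillation. Preprint, 2022.

\bibitem{MT} O. Menoukeu-Pamen and L. Tangpi. Strong solutions of some one-dimensional SDEs with random and unbounded drifts. arXiv:1810.01314.

\bibitem{MNP} S.-E. A. Mohammed, T. K. Nilssen and F. N. Proske. Sobolev differentiable stochastic flows for SDEs with singular coefficients: applications to the transport equation. \textit{Ann. Probab.} 43, 2015.

\bibitem{Pi} R. T. Pierrehumbert. Tracer microstructure in the large-eddy dominated regime. \textit{Chaos Solitons Fractals} 4, 1994.

\bibitem{Sh} A. V. Shaposhnikov. Some remarks on Davie's uniqueness theorem. \textit{Proc. Edinb. Math. Soc.} 59, 2016.

\bibitem{Ve} A. Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \textit{Math. USSR Sb.} 39, 1981.

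\bibitem{Zh} G. Zhao. SDEs with random and irregular coefficients. \textit{Rev. Mat. Iberoam.} 38, 947--980, 2022.

\bibitem{Zv} A. K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \textit{Math. USSR Sb.} 22, 1974.

\end{thebibliography}

\end{document}
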